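\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ac}{{\mathcal A}}
\newcommand{\kc}{{\mathcal K}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\dc}{{\mathcal D}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\U}{{\mathsf U}}
\newcommand{\F}{{\mathsf F}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rmks}[equation]{Remarks}

\begin{document}

\title[A quantum group determined by its fusion rules]
{A compact quantum group of non-Kac type determined by its fusion rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
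\maketitle

\section{Introduction}

The compact quantum groups of Drinfeld--Jimbo type, and also the free orthogonal and unitary ones, come in families along which the fusion rules do not change. Each of these families has a member of Kac type, that is, one with involutive antipode. In 1998 Banica conjectured that every compact quantum group has the fusion rules of one of Kac type; this is the ``anti-deformation'' conjecture \cite[Conjecture 8.1]{B1}. We show that it is false. The main Theorem below says that a decomposition of a single tensor square forces the antipode to have infinite order, and even determines the Hopf algebra up to Galois conjugation. It yields a quantum group of $3\times 3$ matrices which is not of Kac type and shares its fusion rules with no other compact quantum group. From it we derive a second counterexample, which is connected (Theorem \ref{connected}).

\subsection{Main result}

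The ground field is $\C$. The {\em fusion semiring} $R^+(B)$ of a cosemisimple Hopf algebra $B$ is the set of isomorphism classes of finite dimensional comodules, with the operations $\oplus$ and $\otimes$. A group-like element $g$ defines a one-dimensional comodule $\C_g$. Compact quantum groups are described by {\em CQG algebras}, that is, Hopf $*$-algebras spanned by the coefficients of their finite dimensional unitary comodules \cite{DK}. These are cosemisimple. A CQG algebra is {\em of Kac type} if $\Ss^2=\id$.

\bigbreak
For each of the two solutions $r$ of $r^2+r=1$ we fix a square root $\kappa$ of $r$, positive when $r$ is positive.

\begin{theorem}\label{main}
(a). Let $B$ be a cosemisimple Hopf algebra, $g\in B$ a group-like element of order $2$, and $V$, $W$ non-isomorphic simple comodules such that
\begin{equation}\label{rule}
\C_g\otimes V\simeq V\simeq V\otimes \C_g,\qquad
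V\otimes V\simeq \C\oplus \C_g\oplus V\oplus W.
\end{equation}
Then $\dim V=3$, and the coefficients of $V$ generate a Hopf subalgebra of $B$. As an algebra it has generators $s,t,w,\bar w$ and defining relations
\begin{equation}\label{rels}
ts=1,\qquad w\bar w=\bar w w=1-st,\qquad tw=t\bar w=ws=\bar w s=0.
\end{equation}
Put $e=st$ and $f=1-st$. For one of the two values of $r$, the comultiplication is given by $\Delta u_{ij}=\sum_k u_{ik}\otimes u_{kj}$, where
\begin{equation}\label{matrix}
(u_{ij})=\begin{pmatrix}
et&\kappa ft& rw\\
\bar w t& s(e-rf)t&\kappa sw\\
\bar w& sf& se
\end{pmatrix}.
\end{equation}

\bigbreak
(b). Conversely, for either value of $r$ these formulas define a cosemisimple Hopf algebra $\ac(r)$, and
\begin{equation}\label{square}
\Ss^2(u_{ij})=r^{\,i-j}u_{ij}.
\end{equation}
Its simple comodules are $\C$, $\C_g$ with $g=e-f$, and one comodule $V_n$ of dimension $n+2$ for each $n\ge1$. If $V_0:=\C\oplus\C_g$, then for $1\le m\le n$ we have $\C_g\otimes V_n\simeq V_n\simeq V_n\otimes\C_g$ and
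\begin{equation}\label{fusion}
V_m\otimes V_n\simeq V_n\otimes V_m\simeq V_{n-m}\oplus V_{n+m}\oplus\bigoplus_{j=1}^m V_{n-m+2j-1}.
\end{equation}
If $r>0$, then $\ac(r)$ is a CQG algebra, with $s^*=t$ and $w^*=\bar w$.
\end{theorem}

We write $\ac$ for $\ac(r)$ with $r=(\sqrt5-1)/2$.

\begin{cor}\label{banica}
The CQG algebra $\ac$ is not of Kac type, and every CQG algebra $B$ with $R^+(B)\simeq R^+(\ac)$ is isomorphic to $\ac$. Hence the anti-deformation conjecture is false.
\end{cor}

\begin{rmks}
(i). Isomorphisms of fusion semirings are not assumed to preserve dimensions. So the conjecture fails whether or not one imposes this condition. Moreover the obstruction \eqref{rule} is local: any CQG algebra having $\ac$ as a Hopf subalgebra is again a counterexample.

\bigbreak
(ii). The closest earlier results are the classifications of quantum groups with prescribed fusion rules. See \cite[Section 2]{B1} for $SU(2)$ and the free unitary quantum groups, \cite{Bi} for $SL(2)$, \cite{Mr} for $SO(3)$, and \cite{KW}, \cite{NY1} for $SU(n)$. In each case the answer is a family with continuous parameters, which contains an involutory member. Group algebras are determined by their fusion rules \cite[Proposition 2.1]{B1}, but they are of Kac type. We know of no earlier counterexample to the conjecture.

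\bigbreak
(iii). The example is small. Its fusion semiring is commutative, and it is coamenable. Indeed, let $\xi_N=V_1+\dots+V_N$, in the $\ell^2$-space on the set of simple comodules. By \eqref{fusion}, the vectors $V_1\xi_N-3\xi_N=V_0-V_1-V_N+V_{N+1}$ are bounded. Thus $3=\dim V_1$ lies in the spectrum of multiplication by $V_1$, and the Kesten type criterion \cite[Theorem 6.1]{B2} applies.

\bigbreak
(iv). The relations \eqref{rels} are those of Woronowicz for $SU_q(2)$ at $q=0$ \cite{Wo}. The comultiplication here is different from his.

\bigbreak
(v). Several ingredients come from the theory of subfactors and fusion categories. Passing to bimodules over an algebra is the Morita theory of \cite{Mu}, \cite{Y}. The bimodules of Section \ref{simples} have the fusion rules of the free product of $\Z/2$ and the Fibonacci category, studied in \cite{BJ}, \cite{IMP}, \cite{L}. The constants in Lemma \ref{constants} are the $6j$-symbols of the Fibonacci category, whose uniqueness up to Galois conjugation is well known \cite{O}. Relations like \eqref{table} define the weak Hopf algebra of that category \cite{BS}, \cite{H}. The construction used in Section \ref{conn} appears in \cite{LT}.
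\end{rmks}

\subsection{Conventions}

We refer to \cite{EGNO} for tensor categories and to \cite{NT} for compact quantum groups. Comodules are right comodules of finite dimension. The {\em matrix} of a comodule in a basis $(v_j)$ is defined by $v_j\mapsto\sum_i v_i\otimes u_{ij}$. Its entries are linearly independent if and only if the comodule is simple.

A {\em tensor category} here is a semisimple rigid $\C$-linear monoidal category, with finite dimensional morphism spaces and simple unit $\one$. It may have infinitely many simple objects, and we treat it as strict. We put $[X,Y]=\dim\Hom(X,Y)$. In such a category left and right duals are isomorphic, and a product of non-zero objects is non-zero.

A rigid $C^*$-tensor category has an intrinsic dimension $d$, which is positive, additive and multiplicative. For the comodules over a CQG algebra, $d$ is the quantum dimension. It equals the ordinary dimension in the Kac case. In any CQG algebra the eigenvalues of $\Ss^2$ are positive.

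\section{Plan of the paper and proof of the main theorem}

In Section \ref{bimodules} we extract from \eqref{rule} a bimodule $\tau$ over $R=\C\langle g\rangle$ whose square is $R\oplus\tau$. In Section \ref{relations} we write this isomorphism in coordinates and arrive at $\ac(r)$. The simple comodules are found in Section \ref{simples}. We first explain how these steps give Theorem \ref{main}. Section \ref{conn} is not needed for this.

\subsection{The argument}

We begin with (b). Theorem \ref{existence} provides the cosemisimple Hopf algebra $\ac(r)$, formula \eqref{square} and the involution. It also provides a bimodule $\tau$ to which Proposition \ref{list} applies. That Proposition gives the simple comodules $V_n$ and the rules \eqref{fusion}. The coefficients of $V_1$ generate $\ac(r)$, so there are no simple comodules besides $\C$, $\C_g$ and the $V_n$.

\bigbreak
Now let $B$, $g$, $V$ be as in (a). By Theorem \ref{fibonacci} and Lemma \ref{dimmatrix}, $V$ has dimension $3$ and underlies a bimodule $\tau$ satisfying \eqref{standing}. By Lemma \ref{constants} and Theorem \ref{existence} there is a Hopf algebra map $\pi:\ac(r)\to B$, for some $r$, which takes $e-f$ to $g$ and \eqref{matrix} to the matrix of $V$ in a suitable basis. It carries the bimodule $\tau$ of $\ac(r)$ to that of $B$. Apply Proposition \ref{list} to $B$. It shows that the simple comodules of $\ac(r)$ remain simple and pairwise non-isomorphic over $B$. Hence $\pi$ maps the simple subcoalgebras of $\ac(r)$ isomorphically onto distinct simple subcoalgebras of $B$. As $\ac(r)$ is cosemisimple, $\pi$ is injective. This proves (a).

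\bigbreak
We turn to Corollary \ref{banica}. By \eqref{square}, $\ac$ is not of Kac type. Let $B$ be a CQG algebra with $R^+(B)\simeq R^+(\ac)$. The comodule corresponding to $\C_g$ has trivial tensor square, so it comes from a group-like element of order $2$. Those corresponding to $V_1$ and $V_2$ satisfy \eqref{rule}, and every simple comodule occurs in a tensor power of the former. So $B\simeq\ac(r)$ as Hopf algebras, by (a). Since $r$ is an eigenvalue of $\Ss^2$, it is positive. Finally, two involutions making a Hopf algebra into a CQG algebra are conjugate under a Hopf algebra automorphism \cite{A}. \qed

\subsection{What is left open?}

The algebra $\ac$ is coamenable but contains the group algebra of $\Z/2$. The example in Section \ref{conn} is connected, but it is built inside a free product. We do not know whether the conjecture holds for compact quantum groups that are both connected and coamenable. We also do not know whether it holds for all quantum groups of $2\times2$ matrices.

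\section{Bimodules over an algebra of length two}\label{bimodules}

\subsection{Generalities}\label{general}

Let $\cc$ be a tensor category and let $R=\one\oplus h$ be a separable Frobenius algebra in $\cc$, where $h\not\simeq\one$ is simple. Then the $R$-bimodules in $\cc$ form a tensor category $\dc$ with unit $R$, see \cite{Mu}, \cite{Y}. We write $YY'$ for $Y\otimes_R Y'$. The forgetful functor $\U:\dc\to\cc$ commutes with duals up to isomorphism. Its left adjoint is $\F X=R\otimes X\otimes R$, so that
\begin{equation}\label{adj}
[\F X,Y]=[X,\U Y].
\end{equation}
In particular $[\F\one,\F\one]=2$. Thus $\F\one\simeq R\oplus\sigma$, with $\sigma$ simple and self-dual. Since $Y\otimes Y'=Y\otimes_R(R\otimes R)\otimes_R Y'$, we obtain
\begin{align}
\label{prod}
\U Y\otimes \U Y'&\simeq \U(YY'\oplus Y\sigma Y'),\\
\label{FU}
\F\U Y&\simeq Y\oplus\sigma Y\oplus Y\sigma\oplus\sigma Y\sigma,\\
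\label{shift}
\U(\sigma Y)&\simeq h\otimes \U Y,\qquad \U(Y\sigma)\simeq \U Y\otimes h.
\end{align}
If $h$ is invertible, then $\sigma\sigma\simeq R$: the left-hand side contains $R$, and has the same underlying object by \eqref{shift}.

Suppose that $\cc$ is a rigid $C^*$-tensor category and $R$ is a $Q$-system. Then $\dc$ is equivalent to a rigid $C^*$-tensor category, and
\begin{equation}\label{dim}
d(Y)=d(\U Y)/d(R),
\end{equation}
see \cite[Section 6]{NY2}.

\subsection{The Fibonacci bimodule}

\begin{theorem}\label{fibonacci}
Let $g$, $V$, $W$ be simple objects of a tensor category $\cc$ such that $g\not\simeq\one$, $W\not\simeq V$ and
$$g\otimes g\simeq\one,\qquad g\otimes V\simeq V\simeq V\otimes g,\qquad
V\otimes V\simeq\one\oplus g\oplus V\oplus W.$$
Then $R=\one\oplus g$ is a separable Frobenius algebra, and there is an $R$-bimodule $\tau$ with $\U\tau=V$ and $\tau\tau\simeq R\oplus\tau$.
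\end{theorem}

\begin{proof}
Note that $V$ is not isomorphic to $\one$ or $g$, and that
$$[\one,V\otimes V]=[V,V\otimes V]=1.$$

(a). We first make $V$ into a bimodule. Choose an isomorphism $\lambda:g\otimes V\to V$, and define an isomorphism $m:g\otimes g\to\one$ by $m\otimes\id_V=\lambda(\id\otimes\lambda)$. Then
$$\lambda(m\otimes\id_g\otimes\id_V)=\lambda(\id\otimes\lambda)(\id\otimes\id\otimes\lambda)
=\lambda(\id_g\otimes m\otimes\id_V),$$
so $m\otimes\id_g=\id_g\otimes m$. Therefore $g$ generates a copy of the category of $\Z/2$-graded vector spaces, and $R$ is the group algebra in it. This is a separable Frobenius algebra, and $\lambda$ is a left action. Choose also an isomorphism $\rho:V\otimes g\to V$. After rescaling, $\rho(\rho\otimes\id)=\id\otimes m$, so $\rho$ is a right action.

Let $\mu$ span $\Hom(V\otimes V,V)$. There are scalars $c$, $c'$ with
$$\lambda(\id\otimes\mu)=c\,\mu(\lambda\otimes\id),\qquad
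\rho(\mu\otimes\id)=c'\mu(\id\otimes\rho).$$
Compose either of $\lambda(\id\otimes\rho)$ and $\rho(\lambda\otimes\id)$ with the epimorphism $\id_g\otimes\mu\otimes\id_g$. In both cases the result is $cc'\mu(\lambda\otimes\rho)$. So the two actions commute, and we have a bimodule $\tau$ with $\U\tau=V$.

(b). We now adjust $\tau$. By \eqref{adj} and \eqref{FU}, the four simple bimodules $\sigma^i\tau\sigma^j$, $i,j\in\Z/2$, are pairwise non-isomorphic, and their sum is $\F V$. By \eqref{adj} and \eqref{prod},
\begin{equation}\label{three}
\tau\tau\oplus\tau\sigma\tau\simeq\sigma^a\oplus\sigma^i\tau\sigma^j\oplus Z
\end{equation}
for some $a,i,j$, where $\U Z\simeq W$. In particular $Z$ is simple. Replacing $\tau$ by $\tau\sigma$ if necessary, we may suppose that $\sigma^a$ lies in $\tau\tau$. Then $\sigma^a\tau$ and $\tau\sigma^a$ are both dual to $\tau$. Hence $a=0$ and $\tau$ is self-dual.

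If $\tau$ were invertible, the left-hand side of \eqref{three} would have length $2$. So $\tau\tau$ has length $2$ and $\tau\sigma\tau$ is simple. Suppose that $\tau\sigma\tau\simeq\sigma^i\tau\sigma^j$. Multiplying each side by its dual gives
$$\tau\sigma(\tau\tau)\sigma\tau\simeq\sigma^i(\tau\tau)\sigma^i.$$
The right-hand side has length $2$, whereas the left-hand side contains $\tau\tau$ properly. This contradiction shows that $\tau\sigma\tau\simeq Z$ and $\tau\tau\simeq R\oplus\sigma^i\tau\sigma^j$.

By Frobenius reciprocity, $[\tau\sigma^i\tau,\tau\sigma^j]=1$. If $i=1$, this gives $Z\simeq\tau\sigma^j$ and so $W\simeq V$, which was excluded. Thus $i=0$, and symmetrically $j=0$.
\end{proof}

\begin{cor}\label{golden}
If in addition $\cc$ is a rigid $C^*$-tensor category, then $d(V)=1+\sqrt5$.
\end{cor}

\begin{proof}
We can take $\lambda$ unitary. Then $m$ is unitary and $R$ is a $Q$-system of dimension $2$. Now $d(\tau)^2=1+d(\tau)$, and $d(V)=2d(\tau)$ by \eqref{dim}.
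\end{proof}

\subsection{Dimension matrices}\label{hopfcase}

Let $\cc$ be the category of comodules over a cosemisimple Hopf algebra $B$, and let $g\in B$ be group-like of order $2$. The algebra $\C\oplus\C_g$ is then the subalgebra $R=\C\langle g\rangle$ of $B$. It is spanned by the idempotents $e=e_0=(1+g)/2$ and $f=e_1=(1-g)/2$, and
$$\Delta e=e\otimes e+f\otimes f,\qquad \Delta f=e\otimes f+f\otimes e.$$
To $Y\in\dc$ we attach the matrix $N(Y)=(\dim e_iYe_j)_{i,j=0,1}$. The function $N$ is additive and multiplicative, and $N(\sigma)=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

\begin{lemma}\label{dimmatrix}
If $\tau\tau\simeq R\oplus\tau$, then $N(\tau)$ or $N(\sigma\tau\sigma)$ equals $\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$.
\end{lemma}

\begin{proof}
The matrix $N(\tau)$ has non-negative integer entries and is annihilated by $X^2-X-1$, which is irreducible over $\mathbb Q$. So its trace is $1$ and its determinant is $-1$. This leaves two possibilities, conjugate under $N(\sigma)$.
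\end{proof}

In the next two Sections we consider a bimodule $\tau$ such that
\begin{equation}\label{standing}
V=\U\tau\ \text{ is simple},\qquad \tau\tau\simeq R\oplus\tau,\qquad
N(\tau)=\begin{pmatrix}0&1\\1&1\end{pmatrix}.
\end{equation}

\section{Generators and relations}\label{relations}

\subsection{The relations}

Let $B$, $g$ be as in Subsection \ref{hopfcase} and let $\tau$ satisfy \eqref{standing}. Choose a basis $v_1\in eVf$, $v_2\in fVf$, $v_3\in fVe$, and let $(u_{ij})$ be the matrix of $V$. Put $(a_1,a_2,a_3)=(0,1,1)$ and $(b_1,b_2,b_3)=(1,1,0)$. The two actions of $R$ are colinear exactly when
\begin{equation}\label{signs}
gu_{ij}=(-1)^{a_i+a_j}u_{ij},\qquad u_{ij}g=(-1)^{b_i+b_j}u_{ij}.
\end{equation}
In other words,
$$u_{ii}\in eBe,\qquad u_{12},u_{21}\in fBe,\qquad u_{23},u_{32}\in eBf,\qquad u_{13},u_{31}\in fBf.$$

The space $V\otimes_RV$ has the basis $v_jv_l$, where $jl$ runs through the set $\Pi=\{13,12,23,31,22\}$. Let $T:\tau\tau\to R\oplus\tau$ be an isomorphism. It is a bimodule map, so after rescaling its two components we have
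\begin{equation}\label{T}
\begin{gathered}
T(v_1v_3)=e,\qquad T(v_1v_2)=v_1,\qquad T(v_2v_3)=\eta v_3,\\
T(v_3v_1)=\alpha f+\gamma v_2,\qquad T(v_2v_2)=\beta f+\delta v_2,
\end{gathered}
\end{equation}
with $\eta\ne0$ and $\alpha\delta\ne\beta\gamma$. The coaction takes $v_jv_l$ to $\sum_{ik\in\Pi}v_iv_k\otimes u_{ij}u_{kl}$. Compare the components along $e$, $v_1$, $v_3$, $f$, $v_2$. We find that $T$ is colinear exactly when, for each $jl\in\Pi$, the five expressions on the left of the following table take the values listed in column $jl$:
\begin{equation}\label{table}
\begin{array}{c|ccccc}
jl&13&12&23&31&22\\ \hline
u_{1j}u_{3l}&e&0&0&\alpha f&\beta f\\
u_{1j}u_{2l}&0&u_{11}&\eta u_{13}&\gamma u_{12}&\delta u_{12}\\
\eta\, u_{2j}u_{3l}&0&u_{31}&\eta u_{33}&\gamma u_{32}&\delta u_{32}\\
\alpha\, u_{3j}u_{1l}+\beta\, u_{2j}u_{2l}&f&0&0&\alpha e&\beta e\\
\gamma\, u_{3j}u_{1l}+\delta\, u_{2j}u_{2l}&0&u_{21}&\eta u_{23}&\gamma u_{22}&\delta u_{22}
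\end{array}
\end{equation}
We denote by $(jl)_n$ the relation in column $jl$ and row $n$.

\subsection{The constants}

\begin{lemma}\label{constants}
The basis of $V$ and the map $T$ can be chosen so that
\begin{equation}\label{values}
\eta=1,\qquad
\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}
=\begin{pmatrix}r&\kappa\\ \kappa&-r\end{pmatrix},
\end{equation}
where $r^2+r=1$.
\end{lemma}

\begin{proof}
All the $u_{ij}$ are non-zero, since $V$ is simple. If $\beta=0$, then $\alpha\ne0$, so $(12)_4$ gives $u_{31}u_{12}=0$. Together with $(31)_1$ this forces $u_{12}=0$. Hence $\beta\neq0$.

Relations $(22)_1$, $(22)_2$ and $(23)_2$ say that
$$u_{12}u_{32}=\beta f,\qquad u_{12}u_{22}=\delta u_{12},\qquad u_{12}u_{23}=\eta u_{13}.$$
Multiply $(22)_3$, $(22)_4$, $(22)_5$ and $(23)_4$ on the left by $u_{12}$. We get, respectively,
$$\eta\delta=\delta,\qquad \alpha+\delta^2=1,\qquad \beta\gamma+\delta^3=\delta^2,\qquad \alpha+\delta\eta=0.$$
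The second and fourth equations exclude $\delta=0$. So $\eta=1$ and $\delta=-\alpha$. The number $r=\alpha$ satisfies $r^2+r=1$, and $\beta\gamma=r^2+r^3=r$.

Now multiply $v_3$ by $c=\beta/\kappa$, and the $R$-component of $T$ by $c^{-1}$. The form \eqref{T} is preserved, $\beta$ and $\gamma$ both become $\kappa$, and the other constants are unchanged.
\end{proof}

\subsection{The Hopf algebras $\ac(r)$}

From now on the constants are \eqref{values}. Note that the $2\times2$ matrix there is its own inverse. Let $\ac(r)$ be the algebra with generators $g$, $u_{ij}$ and relations $g^2=1$, \eqref{signs} and \eqref{table}, where $e=(1+g)/2$ and $f=(1-g)/2$.

\begin{lemma}\label{presentation}
The algebra $\ac(r)$ has the presentation \eqref{rels}. In it $e=st$, and $(u_{ij})$ is the matrix \eqref{matrix}.
\end{lemma}

\begin{proof}
In $\ac(r)$ put
$$s=u_{32}+u_{33},\qquad t=u_{11}+\kappa^{-1}u_{12},\qquad w=r^{-1}u_{13},\qquad \bar w=u_{31}.$$
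From \eqref{signs} we get $tw=t\bar w=ws=\bar ws=0$, and also the first and third rows of \eqref{matrix}. The first row of \eqref{table} gives $ts=e+f=1$ and $w\bar w=f$. Solving $(13)_4$ and $(13)_5$ gives $u_{31}u_{13}=rf$, that is, $\bar ww=f$. Then $(31)_2$ and $(31)_3$ yield $u_{21}=\bar wt$ and $u_{23}=\kappa sw$. Substituting in $(31)_4$ and $(31)_5$, we obtain $st=e$ and $u_{22}=s(e-rf)t$.

Conversely, start from the algebra defined by \eqref{rels}. Put $e=st$, $f=1-e$, $g=e-f$, and define the $u_{ij}$ by \eqref{matrix}. Then $e$ is idempotent, $s=es$, $t=te$, $w=fwf$ and $\bar w=f\bar wf$. This gives $g^2=1$ and \eqref{signs}. The products that occur in \eqref{table} are
$$
\begin{array}{c|ccccc}
jl&13&12&23&31&22\\ \hline
u_{1j}u_{3l}&e&0&0&rf&\kappa f\\
u_{1j}u_{2l}&0&et&rw&rft&-r\kappa ft\\
u_{2j}u_{3l}&0&\bar w&se&\kappa sf&-rsf\\
u_{3j}u_{1l}&rf&\kappa\bar wt&rsw&set&\kappa sft\\
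u_{2j}u_{2l}&\kappa f&-r\bar wt&-r\kappa sw&\kappa sft&s(e+r^2f)t
\end{array}
$$
and \eqref{table} follows from $\kappa^2=r$ and $r+r^2=1$. The two algebra maps so obtained are mutually inverse on generators.
\end{proof}

\begin{theorem}\label{existence}
The formulas $\Delta g=g\otimes g$ and $\Delta u_{ij}=\sum_ku_{ik}\otimes u_{kj}$ make $\ac(r)$ a cosemisimple Hopf algebra in which \eqref{square} holds. If $r>0$, it is a CQG algebra with $s^*=t$, $w^*=\bar w$. The element $g$ has order $2$, and $(u_{ij})$ is the matrix of a bimodule $\tau$ satisfying \eqref{standing}.
\end{theorem}

\begin{proof}
(a). The relations $g^2=1$ and \eqref{signs} alone clearly define a bialgebra. In it, $u_{im}u_{kn}=0$ whenever $ik\in\Pi$ and $mn\notin\Pi$. So the matrix $C=(u_{ij}u_{kl})_{ik,jl\in\Pi}$ is the matrix of a comodule. Let $D$ be the matrix of the comodule $R\oplus V$. The relations \eqref{table} say that $X:=TC-DT$ vanishes. The entries of $X$ span a coideal, since $\varepsilon(X)=0$ and
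$$\Delta X_{ab}=\sum_c\,(X_{ac}\otimes C_{cb}+D_{ac}\otimes X_{cb}).$$
Thus $\ac(r)$ is a bialgebra.

(b). The element $y=e+\kappa^{-1}w$ has the inverse $e+\kappa\bar w$. The assignment
$$\Ss(s)=y^{-1}t,\qquad \Ss(t)=sy,\qquad \Ss(w)=r^{-1}w,\qquad \Ss(\bar w)=r\bar w$$
respects \eqref{rels} read in the opposite algebra. It therefore defines an algebra anti-homomorphism, which fixes $e$ and $g$. We find
$$(\Ss(u_{ij}))=\begin{pmatrix}
se&sw&w\\ \kappa sf&s(e-rf)t&ft\\ r\bar w&\kappa\bar wt&et\end{pmatrix}
=\begin{pmatrix}
u_{33}&\kappa^{-1}u_{23}&r^{-1}u_{13}\\
\kappa u_{32}&u_{22}&\kappa^{-1}u_{12}\\
ru_{31}&\kappa u_{21}&u_{11}\end{pmatrix}.$$
Multiplying out, the first matrix is a two-sided inverse of \eqref{matrix}. So $\Ss$ is an antipode. The second matrix gives \eqref{square}.

(c). Let $r>0$. The relations \eqref{rels} admit the involution $s^*=t$, $w^*=\bar w$, and the last display shows that $u_{ij}^*=\Ss(u_{ji})$. Hence $\Delta$ is a $*$-map and $(u_{ij})$ is unitary. Its entries generate $\ac(r)$, which is thus a CQG algebra, and in particular cosemisimple.

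The polynomial $X^4+X^2-1$ is irreducible over $\mathbb Q$, so the two values of $\kappa$ are conjugate under an automorphism of $\C$. The two Hopf algebras $\ac(r)$ are then semilinearly isomorphic, and both are cosemisimple.

(d). Let $s$ act on $\ell^2(\mathbb N)$ as the unilateral shift, $t$ as its adjoint, and $w$, $\bar w$ as $1-st$. This representation shows that $f$ and all the $u_{ij}$ are non-zero. In particular $g\ne1$. Grade $\ac(r)$ by $\Z^2$, with $\deg s=-\deg t=(1,0)$ and $\deg w=-\deg\bar w=(0,1)$. The entries of \eqref{matrix} have distinct degrees, except for the pairs $et$, $\kappa ft$ and $sf$, $se$, which are separated by the idempotents. So the $u_{ij}$ are linearly independent and $V$ is simple. By \eqref{signs}, $V$ underlies a bimodule $\tau$ with the required dimension matrix. By \eqref{table}, $T$ is an isomorphism $\tau\tau\to R\oplus\tau$.
\end{proof}

\section{Simple comodules}\label{simples}

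Let $B$, $g$ be as in Subsection \ref{hopfcase} and let $\tau$ satisfy \eqref{standing}. For $n\ge0$ put $\tau_n=(\tau\sigma)^n\sigma$ and $V_n=\U\tau_n$. Thus $\tau_0=\sigma$, $\tau_1\simeq\tau$, $V_0\simeq\C\oplus\C_g$ and
\begin{equation}\label{Nn}
N(\tau_n)=\begin{pmatrix}0&1\\1&n\end{pmatrix}.
\end{equation}

\begin{prop}\label{list}
For $n\ge1$ the comodule $V_n$ is simple of dimension $n+2$, and $\C_g\otimes V_n\simeq V_n\simeq V_n\otimes\C_g$. The rules \eqref{fusion} hold.
\end{prop}

\begin{proof}
The bimodule $\tau$ is simple and $\tau\tau$ contains $R$, so $\tau$ is self-dual. We show by induction that $\tau_n$ is simple. Assume that $X=\sigma\tau_n$ is simple. Since $\tau_{n+1}\simeq\tau X$, we have
$$[\tau_{n+1},\tau_{n+1}]=[X,\tau\tau X]=1+[X,\tau X].$$
Suppose that $\tau X\simeq X\oplus Y$. Multiplying by $\tau$ gives $X\oplus\tau X\simeq\tau X\oplus\tau Y$, so $X\simeq\tau Y$. Each entry in the second row of $N(\tau)N(Y)$ is at least the entry above it. But $N(X)=\left(\begin{smallmatrix}1&n\\0&1\end{smallmatrix}\right)$, a contradiction. So $\tau_{n+1}$ is simple.

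For $n\ge1$ the matrix \eqref{Nn} has exactly one zero entry. Hence the four bimodules $\sigma^i\tau_n\sigma^j$ have different dimension matrices. By \eqref{adj} and \eqref{FU}, $[V_n,V_n]=1$. The dimension of $V_n$ is the sum of the entries of \eqref{Nn}. The two actions of $g$ give $\C_g\otimes V_n\simeq V_n\simeq V_n\otimes\C_g$.

Finally, for $m,n\ge1$ we have $\tau_m\sigma\tau_n\simeq\tau_{m+n}$ and
$$\tau_m\tau_n\simeq\tau_{m-1}\sigma(\tau\tau)\sigma\tau_{n-1}\simeq\tau_{m-1}\tau_{n-1}\oplus\tau_{m+n-1}.$$
Iterate until one index is $0$ and apply \eqref{prod}. This gives \eqref{fusion}.
\end{proof}

\section{A connected example}\label{conn}

A compact quantum group is {\em connected} if its CQG algebra has no finite dimensional Hopf subalgebra other than $\C$. We show that this assumption does not rescue the conjecture.

Let $L_k$ be the simple comodule of dimension $k+1$ over the CQG algebra $\mathcal O(SU(2))$, and put $L=L_1$. By \cite{Wa}, the free product $\ac*\mathcal O(SU(2))$ is a CQG algebra. Its simple comodules are the tensor products in which non-trivial simple comodules of the two factors alternate, and distinct such words are non-isomorphic. We omit the sign $\otimes$ inside words. For comodules $X$, $X'$ over $\ac$ we have
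\begin{equation}\label{words}
LXL\otimes LX'L\simeq L(X\otimes X')L\oplus LXL_2X'L.
\end{equation}
Let $\kc$ be the CQG subalgebra generated by the coefficients of $LV_1L$. By \eqref{words}, $LXL$ is a $\kc$-comodule for every $X$. In particular so is $L_2$.

\begin{theorem}\label{connected}
The compact matrix quantum group given by $\kc$ is connected. If $B$ is a CQG algebra with $R^+(B)\simeq R^+(\kc)$, then the comodules of $B$ corresponding to $LV_1L$ and $\C\oplus L_2$ have quantum dimensions in the ratio $1+\sqrt5$. In particular $B$ is not of Kac type.
\end{theorem}

We keep the names of the $\kc$-comodules for the corresponding $B$-comodules. The coefficients of the $L_{2k}$ span a CQG subalgebra of $B$ with the fusion semiring of $SO(3)$. By the main theorem of \cite{Mr}, it is the quantum automorphism group of a finite dimensional $C^*$-algebra $R$ with a homogeneous faithful state. As a comodule $R\simeq\C\oplus L_2$, and $R$ is a $Q$-system. So Subsection \ref{general} applies to the category $\cc$ of $B$-comodules, with $h=L_2$. The letters $X$, $X'$, $X''$ will denote simple $\ac$-comodules.

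\begin{lemma}\label{hat}
If $X\not\simeq\C$, there is a bimodule $\widehat X$ with $\U\widehat X\simeq LXL$. The bimodules $\sigma\widehat X$, $\widehat X\sigma$ and $\sigma\widehat X\sigma$ are simple, and their underlying comodules contain $L_3XL$, $LXL_3$ and $L_3XL_3$ respectively.
\end{lemma}

\begin{proof}
Put $P=LXL$. As a comodule, $R\otimes P\simeq2P\oplus L_3XL$. By adjunction, the left $R$-module $R\otimes P$ is a sum of two non-isomorphic simple modules $P_1$, $P_2$, each containing $P$ once. Number them so that $P_1\simeq P$ as a comodule.

The bimodule $P_1\otimes R$ has the underlying comodule $2P\oplus LXL_3$. Hence the space of left module maps $P_1\oplus P_2\to P_1\otimes R$ has dimension $2$. All these maps vanish on $P_2$, which is simple and contains $L_3XL$. By adjunction again, $P_1\otimes R$ is a sum of two non-isomorphic simple bimodules, each containing $P_1$ once. One of them has the underlying comodule $P$; call it $\widehat X$.

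We have $[\F P,\F P]=[P,R\otimes P\otimes R]=4$. So the four summands of $\F P$ in \eqref{FU} are simple. The last assertion follows from \eqref{shift}.
\end{proof}

Put $\widehat\C=R$, and extend $X\mapsto\widehat X$ to direct sums.

\begin{lemma}\label{hatprod}
$\widehat X\widehat{X'}\simeq\widehat{X\otimes X'}$.
\end{lemma}

\begin{proof}
We may assume $X$ and $X'$ non-trivial. Let $Y=\widehat X\widehat{X'}\oplus\widehat X\sigma\widehat{X'}$. By \eqref{prod}, $\U Y$ is the comodule \eqref{words}. It contains neither $L_4$ nor a word that begins or ends with $L_3$. If $X''\not\simeq\C$, then \eqref{adj}, \eqref{FU} and Lemma \ref{hat} give
$$[X'',X\otimes X']=[LX''L,\U Y]=[\widehat{X''},Y].$$
Likewise $[\C,X\otimes X']=[R\oplus\sigma,Y]=[R,Y]$, because $\U\sigma$ contains $L_4$. Therefore $Y\simeq\widehat{X\otimes X'}\oplus Z$, where $\U Z\simeq LXL_2X'L$. In particular $Z$ is simple.

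As $\widehat X\sigma\widehat{X'}\neq0$, it remains to see that this bimodule contains no $\widehat{X''}$. If it did, the simple bimodule $\sigma\widehat{X'}$ would lie in $(\widehat X)^*\widehat{X''}$, and the comodule underlying the latter would contain $L_3X'L$. But that comodule is $LX^*L$ if $X''\simeq\C$, and is a summand of $LX^*L\otimes LX''L$ otherwise. By \eqref{words} it contains no word beginning with $L_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{connected}]
By Lemma \ref{hatprod}, the simple objects $\widehat{\C_g}$, $\widehat{V_1}$, $\widehat{V_2}$ of $\dc$ satisfy the hypotheses of Theorem \ref{fibonacci}. Corollary \ref{golden}, applied to $\dc$, and \eqref{dim} give
$$d(LV_1L)/d(R)=d(\widehat{V_1})=1+\sqrt5.$$
If $B$ were of Kac type, the left-hand side would be rational.

It remains to prove connectedness. Consider the comodules $L_{2k}$, and the words $L_{k_0}X_1L_{k_1}\cdots X_nL_{k_n}$, $n\ge1$, with $k_0$, $k_n$ odd and the other $k_i$ even and positive. Their direct sums are closed under tensor products, so every simple $\kc$-comodule is among them. Thus a non-trivial simple $\kc$-comodule $P$ begins with some $L_k$, $k\ge1$. Then $P\otimes P^*$ contains $L_k\otimes L_k$, and hence $L_2$. So every Hopf subalgebra of $\kc$ other than $\C$ contains the coefficients of all the $L_{2k}$, and is infinite dimensional.
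\end{proof}

\end{document}
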